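\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\CAT}{\mathrm{CAT}}

\title[Homological Towers and Non-positively Curved Groups]{Homological Towers and Almost Finitely Presented Subgroups of Non-positively Curved Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal C$ be a class of complexes closed under full subcomplexes and covers. Hanlon and Mart\'inez-Pedroza proved that acting geometrically on a one-connected member of $\mathcal C$ passes to finitely presented subgroups. We weaken finite presentability to type $\FP_2$ over any non-zero ring $R$. In every dimension, such a subgroup acts geometrically on a connected member of $\mathcal C$ with trivial first homology over $R$. For non-positively curved $2$--complexes the original conclusion holds in full. In particular, $\FP_2(R)$ subgroups of $2$--dimensional $\CAT(0)$ groups are finitely presented and $\CAT(0)$. For systolic complexes the original conclusion fails: for every $k\geq 6$ we construct a $k$--systolic group of cohomological dimension $3$ with a normal subgroup of type $\FP_2(\Z)$ that is not finitely presented.
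\end{abstract}

\maketitle

\section{Introduction}

We study how far finite presentability can be weakened in the subgroup theorem of Hanlon and Mart\'inez-Pedroza~\cite{HMP}. Complexes, maps and actions are combinatorial, except that simplicial maps may collapse simplices. \emph{One-connected} means connected and simply connected. A subcomplex is \emph{full} if it contains every cell whose vertices it contains. An action is \emph{geometric} if it is proper and cocompact. A complex of dimension at most two is \emph{non-positively curved} if it has a locally $\CAT(0)$ $M_\kappa$--polyhedral structure with $\kappa\leq 0$ and finitely many shapes of cells~\cite{BH}.

Throughout, $R$ is a non-zero commutative ring. A group $G$ is of \emph{type $\FP_n(R)$} if the trivial $RG$--module $R$ has a projective resolution that is finitely generated in degrees at most $n$. We omit $R$ when $R=\Z$. Finitely presented groups are of type $\FP_2(R)$, and the converse is false~\cite{BB}. Our first main result is the following.

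\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of complexes closed under full subcomplexes and covers, and let $\mathcal G$ be the class of groups that act geometrically on a one-connected member of $\mathcal C$. Let $G$ be a subgroup of type $\FP_2(R)$ of a group in $\mathcal G$.
\begin{enumerate}
\item The group $G$ acts geometrically on a connected complex $X\in\mathcal C$ with $H_1(X;R)=0$. If $G$ is finitely presented, then $X$ can be chosen one-connected.
\item If the members of $\mathcal C$ are non-positively curved complexes of dimension at most two, then $G\in\mathcal G$.
\end{enumerate}
\end{theorem}

The hypothesis on $G$ cannot be weakened, since a group with an action as in (1) is of type $\FP_2(R)$~\cite{Br87}. It is natural to hope that (2) holds for the other aspherical classes treated in~\cite{HMP}, and above all for systolic complexes. A simplicial complex is \emph{$k$--large} if it is flag and has no induced cycle of length $l$ with $4\leq l<k$. It is \emph{locally $k$--large} if its vertex links are $k$--large. A group is \emph{$k$--systolic} if it acts geometrically on a one-connected locally $k$--large complex~\cite{JS}. Our second main result shows that the hope is false for every $k$.

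\begin{theorem}\label{thm:systolic}
For every $k\geq 6$ there is a torsion-free, hyperbolic, $k$--systolic group $H$ of cohomological dimension $3$, and an epimorphism $H\to\Z$ whose kernel is of type $\FP_2$, is not of type $\FP_3$, and is not finitely presented.
\end{theorem}

We comment on earlier work. For finitely presented $G$, Theorem~\ref{thm:main}(1) is the main theorem of~\cite{HMP}. Its systolic case is also due to Wise~\cite{Wi} and Zadnik~\cite{Za}. Gersten~\cite{Ge} proved that $\FP_2$ subgroups of hyperbolic groups of cohomological dimension two are hyperbolic, and Bader, Kropholler and Vankov~\cite{BKV} extended this to other rings. Those proofs depend on a linear isoperimetric inequality, so they do not apply in the presence of flats.

The closest precedents for Theorem~\ref{thm:main}(2) are due to Jaikin-Zapirain and Linton~\cite{JZL} and to Jaikin-Zapirain, Linton and S\'anchez-Peralta~\cite{JLS}. They pass from homological finiteness to finite presentability using actions on trees and the Cohen--Lyndon property, which small cancellation presentations have by Arenas and Duda~\cite{AD}. We borrow from them the principle that a perfect kernel must die in a free one. What we add is that a $2$--dimensional $\CAT(0)$ metric always supplies the free kernel.

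Kropholler and Vigolo~\cite{KV} found subgroups of hyperbolic groups that are of type $\FP_2$ but not finitely presented. We know of no earlier example in a systolic group. Our map to $\Z$ comes from a construction of Lafont, Minemyer, Sorcar, Stover and Wells~\cite{LMSSW}, in the form given by Italiano, Migliorini and Ng~\cite{IMN}. Its input is a flag complex that stays highly connected when any simplex is deleted. In~\cite{IMN} such complexes are made $5$--large and simply connected by coning off loops. This cannot be done for $k\geq6$, where $k$--large complexes are aspherical. The main work of this paper is to construct a homological substitute.

\subsection{Sample Applications}

The first application does not need a cocompact ambient group. It covers, for instance, all discrete groups of automorphisms of locally finite $2$--dimensional Euclidean buildings.

\begin{corollary}\label{cor:cat0}
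Let $G$ act properly by cellular isometries on a locally finite $\CAT(0)$ $2$--complex with finitely many shapes. If $G$ is of type $\FP_2(R)$, then $G$ is finitely presented and acts geometrically, by isometries, on a $\CAT(0)$ complex of dimension at most two.
\end{corollary}

The restriction to dimension two is needed even for finite presentability, since there are $\FP_2$ subgroups of $3$--dimensional right-angled Artin groups that are not finitely presented~\cite{BB}. Properness, on the other hand, can be relaxed. A group is \emph{coherent} if its finitely generated subgroups are finitely presented.

\begin{theorem}\label{thm:nonproper}
Let $G$ act on a one-connected non-positively curved $2$--complex. Suppose that stabilizers of vertices are coherent and that stabilizers of the other cells are finitely generated. If $G$ is of type $\FP_2(R)$, then $G$ is finitely presented.
\end{theorem}

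\begin{corollary}\label{cor:artin}
Every subgroup of type $\FP_2(R)$ of a $2$--dimensional Artin group is finitely presented.
\end{corollary}

Osajda~\cite{Os15} proved that a finitely presented normal subgroup of a systolic group is virtually free or has finite index. Theorem~\ref{thm:systolic} shows that this too fails for normal subgroups of type $\FP_2$.

Three cases are not settled here. We do not know whether Theorem~\ref{thm:main}(2) holds for diagrammatically reducible or for all aspherical $2$--complexes. A version for arbitrary free actions on contractible $2$--complexes would contain the recent counterexample to the Eilenberg--Ganea conjecture~\cite{OAI}. Next, the systolic complexes behind Theorem~\ref{thm:systolic} have large dimension, so the regular $\CAT(0)$ $3$--complexes of~\cite{HMP} are not covered. Finally, we do not know whether $\FP_3$ subgroups of systolic groups are finitely presented.

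\subsection{Homological towers and the proof of Theorem~\ref{thm:main}}

As in~\cite{HMP}, an \emph{$\mathcal F$--tower} is a composition of covering maps and inclusions of full subcomplexes. Every $\mathcal F$--tower is an immersion, that is, a locally injective map. Theorem~\ref{thm:main} follows from two statements.

\begin{theorem}[Immersed Homological Cores]\label{thm:core}
Let $G$ act properly on a one-connected locally finite complex $Y$. If $G$ is of type $\FP_2(R)$, then there are a connected cocompact $G$--complex $X$ with $H_1(X;R)=0$ and an equivariant $\mathcal F$--tower $X\to Y$. If $G$ is finitely presented, then $X$ can be chosen one-connected.
\end{theorem}

\begin{proposition}[Immersed Complexes are Graphs]\label{prop:free}
A complex that immerses in a one-connected non-positively curved $2$--complex is homotopy equivalent to a graph.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
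A group containing $G$ acts geometrically on a one-connected complex $Y\in\mathcal C$, and so $Y$ is locally finite. Let $X\to Y$ be given by Theorem~\ref{thm:core}. Then $X\in\mathcal C$, and the action on $X$ is proper because the tower is equivariant. This proves (1). In case (2), the group $\pi_1X$ is free by Proposition~\ref{prop:free}. Since $H_1(X;R)=0$ and $R\neq0$, it is trivial.
\end{proof}

\subsection{Outline of the Paper}

Section~\ref{sec:towers} proves Theorem~\ref{thm:core}, and Section~\ref{sec:cat0} proves Proposition~\ref{prop:free}. Section~\ref{sec:large} constructs the $k$--large complexes needed for Theorem~\ref{thm:systolic}. Section~\ref{sec:applications} proves the applications and Theorem~\ref{thm:systolic}.

\section{Homological Towers}\label{sec:towers}

Suppose that $G$ acts on a connected complex $X$. The lifts of the elements of $G$ to the universal cover form a group $\widetilde G$, with an exact sequence
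\[1\longrightarrow\pi_1X\longrightarrow\widetilde G\longrightarrow G\longrightarrow1 .\]
The action of $\widetilde G$ on $\widetilde X$ has the same quotient and the same cell stabilizers as the action of $G$ on $X$. A $G$--map of connected complexes induces a homomorphism between the corresponding extensions of $G$; see~\cite[Sec.~2]{HMP}.

The next lemma is standard; compare~\cite{BS}.

\begin{lemma}[Perfect Kernels]\label{lem:perfect}
Let $G$ be of type $\FP_2(R)$. Then $G$ is finitely generated, and the following hold.
\begin{enumerate}
\item If $E$ is finitely generated and $E\to G$ is onto with kernel $M$, then $H_1(M;R)$ is a finitely generated $RG$--module.
\item There is such an epimorphism with $E$ finitely presented and $H_1(M;R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Type $\FP_1(R)$ is equivalent to finite generation. Write $G=F/N$ with $F$ free of finite rank $d$. The exact sequence
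\[0\to H_1(N;R)\to (RG)^d\to RG\to R\to0\]
and Schanuel's lemma show that $H_1(N;R)$ is finitely generated. For (1), let $F\to G$ factor through an epimorphism $F\to E$; then $N$ maps onto $M$. For (2), let $E$ be the quotient of $F$ by finitely many elements of $N$ whose classes generate the module $H_1(N;R)$.
\end{proof}

The following proposition removes the hypothesis that the domain is one-connected from the tower theorem of~\cite[Sec.~3]{HMP}, in the case of proper actions. The method goes back to Howie~\cite{Ho}. A version with immersions in place of $\mathcal F$--towers is~\cite[Lem.~6.4]{MW}.

\begin{proposition}[$\pi_1$--surjective Tower Liftings]\label{prop:tower}
Let $f\colon X_0\to Y$ be a $G$--map, where $X_0$ is connected and cocompact and $Y$ is proper and locally finite. Then $f$ factors as a $\pi_1$--surjective $G$--map $X_0\to X$ followed by an equivariant $\mathcal F$--tower $X\to Y$, with $X$ connected and cocompact.
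\end{proposition}

\begin{proof}
Let $X_1$ be the full subcomplex of $Y$ on the vertices of $f(X_0)$, and let $f_1\colon X_0\to X_1$ be the induced map. Suppose that a $G$--map $f_n\colon X_0\to X_n$ has been defined and is onto on vertices. Let $p\colon\widehat X_n\to X_n$ be the connected cover to which $f_n$ has a $\pi_1$--surjective lift $\hat f$.

The action lifts to this cover. Indeed, fix a vertex $x$ of $X_0$. For $g\in G$,
\[(gp)_*\pi_1(\widehat X_n,\hat f(x))=(f_n)_*\pi_1(X_0,gx)=p_*\pi_1(\widehat X_n,\hat f(gx)).\]
Hence there is a unique map $\hat g$ with $p\hat g=gp$ and $\hat g\hat f(x)=\hat f(gx)$. Uniqueness of lifts gives $\hat g\hat f=\hat fg$ and $\widehat{gh}=\hat g\hat h$. Let $X_{n+1}$ be the full subcomplex of $\widehat X_n$ on the vertices of $\hat f(X_0)$, and let $f_{n+1}$ be the induced map. Each $X_n$ is connected and locally finite and has finitely many orbits of vertices, so it is cocompact.

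The fibres of $f_n$ form a $G$--invariant partition of the vertices of $X_0$, which is refined as $n$ grows. The fibres of $f_1$ are finite and fall into finitely many orbits. Thus the partitions stabilize, and $X_{n+1}\to X_n$ is bijective on vertices for all large $n$. Being an immersion, it is then injective on edges. There are finitely many orbits of edges, so for some $n$ it is an isomorphism on $1$--skeleta. It is then $\pi_1$--surjective. Since it factors through $\widehat X_n$, the map $f_n$ is $\pi_1$--surjective. Take $X=X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Since $G$ is finitely generated, $Y$ contains a connected cocompact $G$--invariant graph $\Lambda$. The associated extension $\widetilde G$ acts geometrically on a tree, so it is finitely generated. By Lemma~\ref{lem:perfect}(1), there are finitely many embedded cycles $c_1,\dots,c_m$ in $\Lambda$ whose translates generate $H_1(\Lambda;R)$. If $G$ is finitely presented, then $\pi_1\Lambda$ is the normal closure of a finite subset of $\widetilde G$. In that case we can also arrange that the translates of the $c_i$ normally generate $\pi_1\Lambda$.

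Each $c_i$ bounds a disk diagram $D_i\to Y$, which is a topological disk because $c_i$ is embedded. Attach a copy of $D_i$ to $\Lambda$ along $gc_i$ for each $g\in G$ and each $i$. The result is a connected cocompact $G$--complex $X_0$ with a $G$--map to $Y$. It satisfies $H_1(X_0;R)=0$, and it is one-connected in the finitely presented case. Apply Proposition~\ref{prop:tower}. Both properties pass from $X_0$ to $X$ by $\pi_1$--surjectivity.
\end{proof}

\section{Immersions into $\CAT(0)$ $2$--Complexes}\label{sec:cat0}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $f\colon X\to Y$ be the immersion. By the Cartan--Hadamard theorem $Y$ is $\CAT(0)$. After subdividing, we may assume that both complexes are simplicial. Fix a vertex $o$ of $Y$, and put $h(v)=d(o,f(v))$ for each vertex $v$ of $X$.

The function $h$ takes finitely many values below any given bound. Indeed, a geodesic of bounded length lies in a subcomplex with a bounded number of simplices~\cite[I.7.28]{BH}, and such subcomplexes have finitely many isometry types. We can therefore well-order the vertices of $X$ so that $h$ is non-decreasing. Let $L_v$ be the full subcomplex of the link of $v$ on the vertices that precede $v$.

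We claim that $L_v$ is a forest. If $h(v)=0$, then $L_v$ is empty. Otherwise put $y=f(v)$. The map $f$ embeds $L_v$ in the link of $y$, which is a $\CAT(1)$ metric graph. Each point of the image is the direction of a segment $[y,z]$, where $z\neq y$ lies on a simplex whose vertices are at distance at most $d(o,y)$ from $o$. Balls are convex, so $d(o,z)\leq d(o,y)$. By the law of cosines, the Euclidean comparison angle at $y$ between $o$ and $z$ is less than $\pi/2$. Hence so is the angle in $Y$. Thus $L_v$ embeds in the open ball of radius $\pi/2$ about the direction of $[y,o]$. This ball is contractible, so it contains no cycle. The claim follows.

Let $\Lambda\subset X$ be the graph that has all the vertices of $X$ and, for each $v$, one edge from $v$ to each component of $L_v$. Let $X_{<v}$ and $X_{\leq v}$ be the full subcomplexes on the indicated vertices. Then $X_{\leq v}$ is obtained from $X_{<v}$ by coning off $L_v$. The components of $L_v$ are trees, so $X_{\leq v}$ deformation retracts to the union of $X_{<v}$, the vertex $v$, and the edges chosen for $v$. By transfinite induction, using compactness of spheres at limit stages, the inclusion $\Lambda\to X$ is a homotopy equivalence.
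\end{proof}

\section{Large Complexes with Trivial First Homology}\label{sec:large}

In this section $k\geq6$ is fixed and homology has integer coefficients. For a simplicial complex $K$ and a simplex $\rho$, we write $K-\rho$ for the full subcomplex of $K$ on the vertices not in $\rho$. It is a deformation retract of the complement of $\rho$.

\begin{theorem}\label{thm:P}
There is a finite $k$--large $2$--complex $P$ such that for every simplex $\rho$, including the empty one, $P-\rho$ is connected, $H_1(P-\rho)=0$ and $H_2(P-\rho)\neq0$.
\end{theorem}

The complex $P$ imitates the suspension of a graph $\Gamma$, with each triangle of the suspension replaced by several surfaces of high genus. The handles of these surfaces create no new homology, because they run along $\Gamma$ itself. For this to work, the surfaces must overlap so heavily that they outnumber the edges of $\Gamma$.

\subsection{Disks with a Concave Side}

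\begin{lemma}\label{lem:disk}
There are positive integers $C$, $\lambda$, $n_0$, depending only on $k$, such that for each $n\geq n_0$ there is a triangulated disk $D$ with boundary of length $n$ and the following properties.
\begin{enumerate}
\item Every interior vertex lies in at least $k$ triangles.
\item Some arc of $\partial D$ of length at least $n/\lambda$ has each of its vertices in at least $k$ triangles.
\item The boundary $\partial D$ is a full subcomplex.
\item Boundary vertices at distance less than $k$ in $D$ are at distance at most $C$ in $\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\geq1$ and $0\leq r\leq k^k$. We build $D$ from paths $\gamma_0,\dots,\gamma_k$, where $\gamma_0$ has length $b$. The path $\gamma_{j+1}$ is a concatenation of subpaths $J(x)$, one for each vertex $x$ of $\gamma_j$, taken in order. Add a triangle joining $x$ to each edge of $J(x)$. Add a triangle joining each edge $xx'$ of $\gamma_j$ to the common endpoint of $J(x)$ and $J(x')$. Every $J(x)$ has length $k$, with three exceptions in the last step. The two endpoints of $\gamma_{k-1}$ receive paths of length $0$, and one other vertex of $\gamma_{k-1}$ receives a path of length $k+r$.

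The result is a disk bounded by $\gamma_0$, $\gamma_k$ and two sides of length $k$. Its boundary has length $(k^k+1)b+c+r$, where $c$ depends only on $k$. So every large $n$ occurs, with $b\geq n/(2k^k)$. Properties (1) and (2) hold, the arc in (2) being $\gamma_0$. The only edges that could join boundary vertices through the interior run from an endpoint of $\gamma_{k-1}$ to $\gamma_k$. The paths of length $0$ exclude these, which gives (3).

For (4), send each vertex $z$ of $\gamma_{j+1}$ to the first $x$ with $z\in J(x)$, and iterate. This defines a simplicial retraction $\pi\colon D\to\gamma_0$. It is monotone on $\gamma_k$, and the number of vertices in a fibre is bounded in terms of $k$. It sends each side to within distance $1$ of the corresponding endpoint of $\gamma_0$.

Let $z,z'\in\partial D$ be at distance less than $k$. Then so are $\pi(z)$ and $\pi(z')$. The two vertices cannot lie one on $\gamma_0$ and the other on $\gamma_k$. If both lie on $\gamma_0$, or both on $\gamma_k$, their distance along that path is bounded. Otherwise one of them lies on a side. Then both project to within distance $k$ of the corresponding endpoint of $\gamma_0$, so both are a bounded distance along $\partial D$ from that side.
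\end{proof}

\subsection{Many Surfaces on a Graph of Large Girth}

Put $g=Ck$. Fix an odd integer $n$ with
\[(n-1)/2\geq\max\{n_0,\ 2g\lambda,\ 5g\}.\]
Consider the tessellation of the hyperbolic plane by regular $n$--gons, $k$ at each vertex. Its $1$--skeleton has girth $n$, and its symmetry group is residually finite. It therefore has a quotient $S$ that is a closed orientable surface whose $1$--skeleton $\Theta$ has girth $n$. The boundary of each face of $S$ is a shortest cycle, so it is isometrically embedded in $\Theta$. Let $\mathcal E$ be the edge set of $\Theta$, and put $m=10|\mathcal E|$.

If $\rho$ is a vertex or an edge of $\Theta$, then $\Theta-\rho$ is connected. Indeed, the boundaries of the faces that meet $\rho$ contain a path that avoids $\rho$ and visits all its neighbours.

The next lemma uses retractions to control girth in finite quotients. This idea is due to Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}.

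\begin{lemma}[Packing]\label{lem:packing}
There are a finite graph $\Gamma$, a map $\Gamma\to\Theta$, a finite family of subgraphs $(\Theta_i)_{i\in I}$ each mapping isomorphically to $\Theta$, and a function $\ell\colon I\to\Z/m$, with the following properties.
\begin{enumerate}
\item The girth of $\Gamma$ is greater than $g$.
\item If the faces of $S$ are attached along every $\Theta_i$, then all vertex links of the resulting complex have girth at least $k$.
\item Each edge $e$ of $\Gamma$ lies in exactly $m$ of the $\Theta_i$. The function $\ell$ takes each value once on their indices, and any two of them intersect exactly in $e$.
\item The graph $\Gamma$ is connected, and so is $\Gamma-\rho$ for each vertex or edge $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon\in\mathcal E$ let $A_\varepsilon=\langle a_\varepsilon\rangle$ be cyclic of order $m$. For each vertex $v$ of $\Theta$, let $F_v$ be the free product of the $k$ groups $A_\varepsilon$ with $v\in\varepsilon$. This group is residually finite. Choose a finite quotient $B_v$ through which the abelianization of $F_v$ factors, and in which no non-trivial product of at most $k$ elements of the factors is killed. Let $B$ be the free product of the $B_v$ with the two copies of each $A_\varepsilon$ identified.

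For each vertex $w$, let $T_w$ be the ball of radius $g$ about $w$ in $\Theta$. Since $n>2g+2$, it is an induced tree, and a vertex outside it has at most one neighbour in it. Let $B(T_w)$ be the amalgam of the groups $B_v$, $v\in T_w$, over the edges of $T_w$. There is a homomorphism $B\to B(T_w)$ that is the identity on $B_v$ for $v\in T_w$ and kills each $a_\varepsilon$ with $\varepsilon$ disjoint from $T_w$. It is well defined on $B_u$ for $u\notin T_w$, because there at most one $A_\varepsilon$ survives and $B_u$ retracts onto it.

The group $B(T_w)$ is virtually free. Choose a finite quotient $Q_w$ in which no non-trivial product of at most $g$ elements of vertex groups is killed. Let $I$ be the image of $B$ in
\[\prod_{\varepsilon\in\mathcal E}A_\varepsilon\times\prod_wQ_w .\]
Each $B_v$ embeds in $I$. The vertices of $\Gamma$ over $v$ are the cosets $iB_v$. The edges over $\varepsilon=uv$ are the cosets $iA_\varepsilon$, joining $iB_u$ to $iB_v$. Let $\Theta_i$ consist of all the cosets that contain $i$. Let $\ell$ be the homomorphism that sends every $a_\varepsilon$ to $1$.

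(1) Suppose that $i_1A_{\varepsilon_1},\dots,i_rA_{\varepsilon_r}$ are the edges of a cycle with $r\leq g$. Reading indices modulo $r$, let the $j$th edge meet the next at a vertex over $v_j$. Then $x_j=i_j^{-1}i_{j+1}$ lies in $B_{v_j}$, and $x_1\cdots x_r=1$ in $I$. The cycle projects into $T_w$ for $w=v_1$. By the choice of $Q_w$, the product $x_1\cdots x_r$ is trivial in $B(T_w)$. The edges $x_1\cdots x_{j-1}A_{\varepsilon_j}$ then form a closed path in the Bass--Serre tree of $B(T_w)$. It has no backtracking, since $\varepsilon_j=\varepsilon_{j+1}$ forces $x_j\notin A_{\varepsilon_j}$. This is a contradiction.

(2) The link of a vertex over $v$ has the following description. Its vertices are the cosets $xA_\varepsilon$ with $x\in B_v$ and $v\in\varepsilon$. For each $x\in B_v$ it contains a cycle of length $k$ through the cosets $xA_\varepsilon$, in the cyclic order given by $S$. Form the same graph with $F_v$ in place of $B_v$. That graph consists of cycles of length $k$ glued at points in the pattern of the Bass--Serre tree of $F_v$, so it has girth $k$. A cycle of length less than $k$ in the link gives a product of fewer than $k$ elements of the groups $A_\varepsilon$ that is trivial in $B_v$, and hence in $F_v$. So it lifts to a cycle in the graph for $F_v$, which is impossible.

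(3) The edge $iA_\varepsilon$ lies in $\Theta_{i'}$ exactly when $i'\in iA_\varepsilon$, and $\ell$ is bijective on this coset. Projecting to $\prod A_\varepsilon$ shows that $A_\varepsilon\cap B_w=1$ for $w\notin\varepsilon$. This gives the last assertion.

(4) The graph $\Gamma$ is connected because the $a_\varepsilon$ generate $I$. By (1) it is simplicial, so $\rho\cap\Theta_i$ is empty, a vertex or an edge. Hence each $\Theta_i-\rho$ is connected. It suffices to connect $\Theta_i-\rho$ to $\Theta_{ia_\varepsilon}-\rho$ for all $i$ and $\varepsilon$. They intersect unless $\rho=iA_\varepsilon$. In that case choose an edge $\varepsilon'$ at distance more than $2g$ from $\varepsilon$, which is possible on a face containing $\varepsilon$. No $T_w$ meets both edges, so $a_\varepsilon$ and $a_{\varepsilon'}$ commute in $I$. Consecutive members of the sequence
\[i,\quad ia_{\varepsilon'},\quad ia_{\varepsilon'}a_\varepsilon=ia_\varepsilon a_{\varepsilon'},\quad ia_\varepsilon\]
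index subgraphs that share an edge other than $\rho$.
\end{proof}

\subsection{The Complex $P$}

Add two vertices $c_1,c_2$ to $\Gamma$, and join each of them to every vertex of $\Gamma$ by a path of length $g$, called a \emph{spoke}. The resulting graph $\Omega$ has girth greater than $g$. It subdivides the $1$--skeleton of the suspension $\Gamma*\{c_1,c_2\}$.

Identify $\Z/m$, as a set, with $\mathcal E\times\{1,2\}\times\{1,\dots,5\}$. If $\ell(i)=(\varepsilon,j,s)$, let $e_i$ be the edge of $\Theta_i$ over $\varepsilon$, and let $t_i$ be the triangle $e_i*c_j$ of the suspension. By Lemma~\ref{lem:packing}(3), each triangle of the suspension equals $t_i$ for exactly five indices $i$.

For each $i\in I$, attach the faces of $S$ to $\Omega$ along $\Theta_i$, omitting one of the two faces that contain $e_i=uv$. Let $w$ be the vertex opposite to $e_i$ on the omitted face. In place of that face attach two polygons. The first is bounded by the half of the face boundary from $u$ to $w$ and the spokes from $c_j$ to $u$ and $w$. The second is bounded by the half from $v$ to $w$ and the spokes from $c_j$ to $v$ and $w$.

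Every polygon is attached along an induced cycle of $\Omega$, of length $n$ or $(n-1)/2+2g$. Triangulate each polygon by Lemma~\ref{lem:disk}. If its boundary contains two spokes, place them inside the arc of Lemma~\ref{lem:disk}(2); the choice of $n$ allows this. Call the result $P$. By Lemma~\ref{lem:disk}(3), it is a simplicial complex and $\Omega$ is full in it.

Let $z_i$ be the sum of the polygons attached for the index $i$, oriented as in $S$. The spoke to $w$ cancels in its boundary, so $\partial z_i=\pm\partial t_i$. Moreover, Lemma~\ref{lem:packing}(3) gives:
\begin{equation}\label{eq:supports}
\text{if $i\neq i'$ and $t_i=t_{i'}$, the supports of $z_i$ and $z_{i'}$ meet exactly in $\partial t_i$.}
\end{equation}

\begin{lemma}\label{lem:large}
The complex $P$ is $k$--large.
\end{lemma}

\begin{proof}
By~\cite[Cor.~1.5]{JS}, a locally $k$--large complex is $k$--large if every closed edge path of length less than $k$ is null-homotopic.

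The link of a vertex outside $\Omega$ is a cycle of length at least $k$. The link of a vertex of $\Omega$ is made of arcs, one for each corner of a polygon at that vertex. The arc of a corner that involves a spoke has length at least $k$. The other arcs subdivide a subgraph of a link from Lemma~\ref{lem:packing}(2). So every link is a graph of girth at least $k$.

Consider a closed edge path of length less than $k$. If it misses $\Omega$, it lies in one polygon and is null-homotopic. Otherwise it is a concatenation of fewer than $k$ paths with endpoints in $\Omega$, each lying in $\Omega$ or in one polygon. By Lemma~\ref{lem:disk}(4), it is homotopic to a closed path in $\Omega$ of length at most $Ck=g$. That path is null-homotopic because $\Omega$ has girth greater than $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\rho$ be a simplex of $P$, possibly empty. Since $\Omega$ is full, $\rho\cap\Omega$ is empty, a vertex or an edge. Let $\Pi$ be the union of $\Omega-\rho$ and the polygons disjoint from $\rho$.

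We first show that $P-\rho$ deformation retracts to $\Pi$. Let $D$ be a polygon that meets $\rho$. As $\partial D$ is an induced cycle of $\Omega$, the intersection $D\cap\rho$ is a simplex, and it meets $\partial D$ in a face or not at all. If it misses $\partial D$, then $D-\rho$ deformation retracts to $\partial D$. Otherwise $D-\rho$ is contractible and $\partial D-\rho$ is an arc. In both cases $D-\rho$ deformation retracts to $\partial D-\rho$, as required.

Call a triangle of the suspension \emph{intact} if its boundary in $\Omega$ misses $\rho$. Let $K$ be the union of $\Omega-\rho$ and the intact triangles. After the remains of broken spokes are collapsed, $K$ is one of the following:
\begin{itemize}
\item the suspension of $\Gamma$, if $\rho$ misses $\Omega$;
\item the suspension of $\Gamma-\rho$, if $\rho$ meets $\Gamma$;
\item a cone on $\Gamma$, if $\rho$ contains $c_1$ or $c_2$;
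\item the union of a cone on $\Gamma$ and a cone on $\Gamma-u$, if $\rho\cap\Omega$ lies in the interior of a spoke ending at $u\in\Gamma$.
\end{itemize}
By Lemma~\ref{lem:packing}(4), $K$ is one-connected in every case. Hence $\Omega-\rho$ is connected, and its first homology is generated by the boundaries of the intact triangles.

Let $t$ be an intact triangle; at least one exists. There are five indices $i$ with $t_i=t$. The simplex $\rho$ has at most three vertices and misses $\partial t$. By~\eqref{eq:supports}, at least two of the five chains $z_i$ are supported in $\Pi$. Either of them shows that $\partial t$ is null-homologous in $\Pi$. Their sum or their difference is a non-zero $2$--cycle. Thus $\Pi$ is connected, $H_1(\Pi)=0$ and $H_2(\Pi)\neq0$. Together with Lemma~\ref{lem:large}, this proves the theorem.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Groups Acting on $\CAT(0)$ $2$--Complexes}

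\begin{proof}[Proof of Corollary~\ref{cor:cat0}]
Let $X\to Y$ be given by Theorem~\ref{thm:core}. By Proposition~\ref{prop:free}, $X$ is one-connected. Pull back the metric from $Y$. The links of $X$ embed in links of $Y$, so $X$ satisfies the link condition and is $\CAT(0)$. The action of $G$ on $X$ is geometric and by isometries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonproper}]
Call the complex $Y$. Passing to the barycentric subdivision preserves the hypotheses, so assume that $Y$ is simplicial and that $G$ acts without inversions. Choose $E\to G$ with kernel $M$ as in Lemma~\ref{lem:perfect}(2). Take a finite simplicial $2$--complex with fundamental group $E$, and let $X_0$ be its cover with fundamental group $M$. Then $G$ acts freely and cocompactly on $X_0$. Since $Y$ is one-connected, after an equivariant subdivision of $X_0$ there is a simplicial $G$--map $f\colon X_0\to Y$.

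Consider the equivalence relation on the vertices of $X_0$ generated by the following rule. Two vertices $u,u'$ with $f(u)=f(u')$ are equivalent if they are adjacent, or if an edge at $u$ and an edge at $u'$ map onto the same edge of $Y$. Let $X$ be the simplicial complex whose vertices are the equivalence classes and whose simplices are the images of the simplices of $X_0$. Then $X$ is a connected cocompact $G$--complex, and $f$ factors through $G$--maps $X_0\to X\to Y$. The second map collapses no edge and is injective on the set of edges, so it is an immersion. In particular, edge stabilizers of $X$ are edge stabilizers of $Y$ and are finitely generated.

Let $x$ be a vertex of $X$. Form a graph whose vertices are the members of the class $x$ together with the edges of $X$ at $x$. Join two members if they are adjacent in $X_0$. Join a member $u$ to an edge $e$ if some edge at $u$ maps onto $e$. This graph is connected by the definition of the relation. The stabilizer $G_x$ acts on it cocompactly, with vertex stabilizers that are trivial or are edge stabilizers of $X$. Hence $G_x$ is finitely generated. It fixes a vertex of $Y$, so it is finitely presented by coherence.

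The extension $\widetilde G$ associated to $X$ therefore acts cocompactly on a one-connected complex, with finitely presented vertex stabilizers and finitely generated edge stabilizers. By Brown's theorem~\cite{Br84}, it is finitely presented. The map $X_0\to X$ lifts $E\to G$ to a homomorphism $E\to\widetilde G$, which sends $M$ into $\pi_1X$. This group is free by Proposition~\ref{prop:free}, and $H_1(M;R)=0$, so the image of $M$ is trivial. Thus $\widetilde G\to G$ splits. A retract of a finitely presented group is finitely presented.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
A $2$--dimensional Artin group acts on its modified Deligne complex. This is a $\CAT(0)$ piecewise Euclidean $2$--complex with finitely many shapes~\cite{CD}. Cells of positive dimension have cyclic stabilizers. Each vertex stabilizer is cyclic or is a spherical Artin group of rank two. The latter groups are virtually products of a free group with $\Z$, so they are coherent. Both conditions pass to subgroups, and Theorem~\ref{thm:nonproper} applies.
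\end{proof}

\subsection{Subgroups of Systolic Groups}

The group and the map to $\Z$ below are those of~\cite{LMSSW} and~\cite[Sec.~3]{IMN}, which rest on the method of Jankiewicz, Norin and Wise~\cite{JNW}. We give the details because we need homological conclusions.

\begin{proof}[Proof of Theorem~\ref{thm:systolic}]
Let $P$ be given by Theorem~\ref{thm:P}. Define a flag complex $L$ whose vertices are the ordered pairs $(v,w)$ of distinct non-adjacent vertices of $P$. Two distinct pairs are adjacent if their first entries are equal or adjacent. The complex $P$ is flag and is not a cone, so $(v,w)\mapsto v$ is a surjective simplicial map $L\to P$. The preimage of each simplex is a simplex. Consequently, each full subcomplex of $L$ is homotopy equivalent to its image, which is a full subcomplex of $P$. An induced cycle of length at least four in $L$ maps isomorphically to an induced cycle in $P$. So $L$ is $k$--large.

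\emph{The group.} Let $W$ be the right-angled Coxeter group with nerve $L$. Let $\Sigma$ be its Davis complex, a $\CAT(0)$ cube complex with vertex set $W$ and vertex links $L$. Replace each cube of $\Sigma$ by a simplex on its vertices. The resulting complex is one-connected, and it is locally $k$--large by~\cite[Sec.~3]{Os13}. So $W$ is $k$--systolic. It is hyperbolic because $L$ has no induced square~\cite{Da}.

Give $(v,w)$ and $(w,v)$ the same colour, with one colour for each of the $N$ non-adjacent pairs $\{v,w\}$. Adjacent vertices of $L$ have different colours. The kernel $H$ of the resulting homomorphism $W\to(\Z/2)^N$ is therefore torsion-free, and it acts freely and cocompactly on $\Sigma$. By~\cite[Cor.~8.5.5]{Da}, the cohomological dimension of $H$ is the largest $d$ such that $\widetilde H^{d-1}(L-\sigma)\neq0$ for some simplex $\sigma$, possibly empty. Each $L-\sigma$ is homotopy equivalent to some $P-\rho$, so $d=3$.

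\emph{The height function.} At the identity vertex of $\Sigma$, declare one vertex of each colour to be ascending and the other descending. At a vertex $x\in W$, reverse this choice for the colours whose coordinate in the image of $x$ in $(\Z/2)^N$ is non-zero. Then each edge of $\Sigma$ is ascending at one end and descending at the other. Opposite edges of a square are oriented alike, because adjacent vertices of $L$ have different colours. The orientation defines a function $h\colon\Sigma\to\mathbb R$ that is affine on cubes, takes integer values on vertices, and increases by one along each oriented edge. The group $H$ preserves the orientation, so it translates $h$ by a homomorphism $\chi\colon H\to\Z$.

Fix a vertex of $\Sigma$, and let $\rho$ be the set of vertices $v$ of $P$ for which no pair $(v,w)$ is ascending. If $v$ and $w$ are distinct and non-adjacent, then one of $(v,w)$ and $(w,v)$ is ascending. Hence $\rho$ is a simplex, possibly empty, and the ascending link is homotopy equivalent to $P-\rho$. The same argument applies to descending links. By Theorem~\ref{thm:P}, the reduced homology of each of these links is non-zero in degree two and zero in all other degrees. In particular the links are non-empty, so there are vertices at every integer height. Since $H$ acts cocompactly, $\chi$ is non-trivial and its image is infinite cyclic.

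\emph{The kernel.} The group $G=\ker\chi$ acts freely and cocompactly on each $\Sigma_j=h^{-1}[-j,j]$. By the Morse lemma~\cite[Sec.~2]{BB}, up to homotopy $\Sigma_{j+1}$ is obtained from $\Sigma_j$ by coning off the descending links at height $j+1$ and the ascending links at height $-j-1$. So $H_q(\Sigma_{j+1},\Sigma_j)$ is non-zero for $q=3$ and zero otherwise. The same is then true of $H_q(\Sigma,\Sigma_j)$. As $\Sigma$ is contractible, each $\Sigma_j$ is connected and
\[H_1(\Sigma_j)=0,\qquad H_2(\Sigma_j)\neq0,\qquad H_2(\Sigma_j)\to H_2(\Sigma_{j+1})\ \text{is onto}.\]
Connectedness and the first property show that $G$ is of type $\FP_2$. By Brown's criterion~\cite{Br87}, if $G$ were of type $\FP_3$ then $H_2(\Sigma_0)\to H_2(\Sigma_j)$ would be zero for some $j$. The other two properties rule this out.

Finally, suppose that $G$ were finitely presented. Locally $k$--large complexes are closed under full subcomplexes and covers. By Theorem~\ref{thm:main}(1), $G$ would act geometrically on a one-connected locally $k$--large complex. Such a complex is contractible~\cite[Thm.~4.1]{JS}, so $G$ would be of type $\FP_3$. This is a contradiction.
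\end{proof}

\end{document}
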